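\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\bB{{\mathbb B}}
\def\bE{{\mathbb E}}
\def\bH{{\mathbb H}}
\def\bK{{\mathbb K}}
\def\bL{{\mathbb L}}
\def\bM{{\mathbb M}}
\def\bT{{\mathbb T}}
\def\cO{{\mathscr O}}
\def\cH{{\mathscr H}}
\def\cM{{\mathscr M}}
\def\cU{{\mathscr U}}
\def\dR{{\mathrm{dR}}}
\def\crys{{\mathrm{crys}}}
\def\st{{\mathrm{st}}}
\def\et{{\mathrm{\acute{e}t}}}
\def\alg{{\mathrm{alg}}}
\def\mot{{\mathrm{mot}}}
\def\Fil{{\mathrm{Fil}}}
\def\Ext{{\mathrm{Ext}}}
\def\MF{{\mathrm{MF}}}
\def\FilFMIC{{\mathrm{Fil}\text{-}F\text{-}\mathrm{MIC}}}
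\def\Log{{\mathscr{L}\!og}}
\def\Spec{\operatorname{Spec}}
\def\Gal{\operatorname{Gal}}
\def\ot{\otimes}
\def\hot{\mathbin{\widehat\otimes}}
\def\lra{\longrightarrow}
\def\wh#1{\widehat{#1}}
\def\ve{\varepsilon}

\begin{document}
\title[$K$-theory, overconvergent $F$-isocrystals and regulators]
{Algebraic $K$-theory, overconvergent $F$-isocrystals and syntomic regulators in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asakura and Miyatani attached extensions of filtered $F$-isocrystals to Milnor symbols on a smooth $p$-adic family. We extend their map to all fiberwise null-homologous elements in the $K$-groups of the generic fiber, in every degree and weight and for every prime $p$. We only ask that the cohomology of the fibers be semistable, and use no integral model of the family. The extended map specializes to the syntomic regulator on each fiber, and has the same kernel as the \'etale Abel--Jacobi map. The main step is to show that a semistable local system extends to a strict neighborhood if and only if its filtered isocrystal is overconvergent. This also identifies the groups of overconvergent extensions with Selmer groups.
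\end{abstract}
\maketitle

\section{Introduction}
Our aim is to describe how syntomic regulators vary in an algebraic family. We show that the variation is governed by overconvergent $F$-isocrystals for general elements of algebraic $K$-theory, and not only for Milnor symbols.

\medskip

Let $k$ be a perfect field of characteristic $p>0$, and put $W=W(k)$ and $K=W[1/p]$. Let $S=\Spec B$ be a connected smooth affine $W$-scheme with non-empty special fiber. Asakura and Miyatani \cite{AM} introduced a category $\FilFMIC(S)$ of algebraic filtered connections on $S_K$ with an overconvergent Frobenius structure.\footnote{Their base is a complete discrete valuation ring $V$ with an endomorphism congruent to $x\mapsto x^p$ modulo $pV$. Such an endomorphism preserves the valuation, which forces $V=W$.} Let $\cU\to S$ be a smooth affine morphism with a good compactification, that is, the complement of a relative simple normal crossing divisor in a smooth projective $S$-scheme. Their main theorem \cite[Theorem 2.23]{AM} provides a symbol map
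\begin{equation}\label{AM-map}
K^M_{n+1}(\cO(\cU))\lra\Ext^1_{\FilFMIC(S)}(\cO_S,H^n(\cU/S)(n+1))
\end{equation}
under two hypotheses: the relative rigid cohomology of $\cU/S$ is coherent and is given by the de Rham cohomology, and $\Fil^{n+1}H^{n+1}_\dR(\cU_K/S_K)=0$. For $n<p-1$ they compare \eqref{AM-map} with the log syntomic symbol map \cite[Theorem 3.7]{AM}. The syntomic regulators of a Milnor symbol are thus values of an overconvergent solution of a differential equation, and this is the basis of their deformation method.

We start instead from a family over the generic fiber alone. Let $u\colon U\to S_K$ be a smooth morphism with a good compactification over $S_K$, and put $\bH^i=R^iu_*\Q_p$. For $i\geq0$ and $r\geq1$ let
\[
H^{i+1}_\mot(U,\Q(r))_0\subset H^{i+1}_\mot(U,\Q(r))=K_{2r-i-1}(U)^{(r)}
\]
be the subgroup of elements whose \'etale class vanishes on the geometric fibers. Our only hypothesis is the following.
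\begin{itemize}
\item[(St)] For each classical point $x$ of the tube $\wh S_K$, the Galois representation $H^i_\et(U_{\bar x},\Q_p)$ is semistable.
\end{itemize}
It holds whenever $U$ has a model with a good compactification over $S$, and it is needed for Fontaine's modules $D_\st$ of the fibers to have the correct rank. Regulators of elements on the generic fiber may have monodromy even if the family has good reduction. We therefore use the category $\MF(S)$ of objects of $\FilFMIC(S)$ endowed with a monodromy operator $N$ (\S\ref{cat-sect}).

\begin{thm}\label{main-thm}
Assume {\rm(St)}. Then $H^i_\dR(U/S_K)$, with its Gauss--Manin connection and Hodge filtration, underlies a canonical object $H^i(U/S)$ of $\MF(S)$, and there is a homomorphism
\[
[-]_{U/S}\colon H^{i+1}_\mot(U,\Q(r))_0\lra\Ext^1_{\MF(S)}(\cO_S,H^i(U/S)(r))
\]
which commutes with base change in $S$ and has the following properties.
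\begin{enumerate}
\item For every classical point $x$ of $\wh S_K$, ramified or not, the fiber $x^*[\xi]_{U/S}$ is the syntomic regulator of $\xi|_{U_x}$ in the sense of Nekov\'a\v r--Nizio\l.
\item $[\xi]_{U/S}=0$ if and only if the \'etale Abel--Jacobi class of $\xi$ in $H^1_\et(S_K,\bH^i(r))$ vanishes.
\item In the situation of \eqref{AM-map}, with $U=\cU_K$ and $(i,r)=(n,n+1)$, the restriction of $[-]_{U/S}$ to $K^M_{n+1}(\cO(\cU))$ is the map \eqref{AM-map}, up to a sign depending only on $n$.
\end{enumerate}
\end{thm}

Forgetting $N$, one obtains extensions in $\FilFMIC(S)$ itself. There is no hypothesis on rigid cohomology and no restriction on $p$. The subscript $0$ can be dropped if $\Fil^rH^{i+1}_\dR(U/S_K)=0$, which is the case in \eqref{AM-map}. It can also be dropped if $u$ is projective and $i+1\neq2r$. Thus, for a projective family satisfying (St) in all degrees, the theorem applies to all higher $K$-groups and to all fiberwise homologically trivial cycles. The resulting differential equation is written down in Corollary \ref{explicit-cor}.

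\medskip

The explicit log objects of \cite{AM} are not available for general elements of $K$-theory. We obtain our extensions from \'etale ones by means of the next theorem, which also gives a Galois-theoretic description of the extension groups. Let $\MF^\dag(S)$ be the variant of $\MF(S)$ in which all the data are defined over $B_K^\dag$, and let $S^\dag$ stand for the system of strict neighborhoods of $\wh S_K$.

\begin{thm}\label{oc-thm}
Let $\bL$ be a semistable $\Q_p$-local system on $\wh S_K$.
\begin{enumerate}
\item $\bL$ extends to a strict neighborhood if and only if its filtered convergent isocrystal, with Frobenius and monodromy, comes from an object $D^\dag(\bL)$ of $\MF^\dag(S)$. The germ of the extension is then unique.
\item In this case there is an isomorphism
\[
H^1_\st(S^\dag,\bL)\overset{\cong}{\lra}\Ext^1_{\MF^\dag(S)}(\cO_S,D^\dag(\bL)),
\]
where the source consists of the classes in $\varinjlim_VH^1(V,\bL)$, with $V$ running over the strict neighborhoods, which are semistable at all classical points of $\wh S_K$.
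\end{enumerate}
\end{thm}

We close the introduction with comments on earlier work. Syntomic regulators of a single variety are due to Besser \cite{Bes} for smooth models and to Nekov\'a\v r--Nizio\l\ \cite{NN} in general. Categories of coefficients close to $\MF(S)$ were studied by Bannai \cite{Ban} and Yamada \cite{Y}. Ertl and Vezzani \cite{EV} attach overconvergent $F$-isocrystals to dualizable motives over the special fiber; here no motive over the special fiber is given. The convergent theory that we use is that of Guo and Yang \cite{GY}. For crystalline local systems, the ``only if'' part of Theorem \ref{oc-thm} (1) is stated as an expectation by Huryn, Kedlaya, Klevdal and Patrikis \cite{HKKP}, whose own construction passes through log isocrystals on a compactification of the base. The semistable case is essential for Theorem \ref{main-thm}, and the converse for Theorem \ref{oc-thm} (2).

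Two ideas in the proof are borrowed. One is Berger's differential equation in the cyclotomic variable \cite{Be1}. A general relative version of it has been developed by Diao, Moon and Yao \cite{DMY1} for the $p$-adic monodromy problem (see \cite{DMY2}, and also \cite{Du}); we construct directly the small part we need. The other is Kedlaya's method of overconvergent generization \cite[\S3.5]{Ke2}, which combines approximate projectors with the three circles inequality.

We note that our statements have rational coefficients and concern smooth fibers. We do not treat the degenerate fibers allowed in \cite[Theorem 3.7]{AM}.

\subsection*{Notation.}
We write $\wh B$ and $B^\dag$ for the $p$-adic and the weak completion of $B$, and a subscript $K$ means $\ot_WK$. The tube $\wh S_K$ is the affinoid with ring $\wh B_K$. Let $C$ be the completion of $\overline K$ and $G_K=\Gal(\overline K/K)$. We fix $\epsilon=(1,\zeta_p,\ldots)$ and $p^\flat=(p,p^{1/p},\ldots)$ in $C^\flat$, and put $t=\log[\epsilon]$. A local system is a pro-\'etale $\Q_p$-local system. A local system on $S^\dag$ is the germ of a local system on a strict neighborhood of $\wh S_K$ in $S_K^{\mathrm{an}}$.

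\section{Filtered $F$-isocrystals and semistable local systems}
In this section we define the categories and collect the results from $p$-adic Hodge theory that we use.

\subsection{The categories}\label{cat-sect}
Fix a lift $\sigma\colon B^\dag\to B^\dag$ of the $p$-th power map.

\begin{defn}
An object of $\MF^\dag(S)$ is a finite projective $B_K^\dag$-module $M$ with
\begin{itemize}
\item an integrable connection $\nabla$, and a finite descending filtration by direct summands which satisfies Griffiths transversality,
\item a horizontal $\sigma$-linear map $\Phi$ inducing an isomorphism $\sigma^*M\cong M$,
\item a horizontal linear map $N\colon M\to M$ with $N\Phi=p\Phi N$.
\end{itemize}
Replacing $B_K^\dag$ with $\wh B_K$ gives the category $\MF^\wedge(S)$. An object of $\MF(S)$ is a filtered connection $M_\dR$ over $B_K$ together with such $\Phi$ and $N$ on $B_K^\dag\ot M_\dR$. A short sequence is exact if it is exact on each step of the filtration.
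\end{defn}

The operator $N$ is nilpotent, and $\FilFMIC(S)$ is the full subcategory of $\MF(S)$ where $N=0$. The existence of $\Phi$ forces the connection to be overconvergent, resp.\ convergent (cf.\ \cite[Theorem 8.3.10]{LS}). Hence the categories do not depend on $\sigma$ and admit pull-backs. In particular an object $M$ has a fiber $x^*M$ at each classical point $x$ of $\wh S_K$, which is a filtered $(\varphi,N)$-module over the residue field $K(x)$. Kedlaya \cite[Theorem 1.1]{Ke1} proved that restriction from overconvergent to convergent $F$-isocrystals is fully faithful. As $B_K^\dag\to\wh B_K$ is faithfully flat, it follows that
\begin{equation}\label{ff}
\MF^\dag(S)\lra\MF^\wedge(S)\quad\text{is fully faithful.}
\end{equation}

For $k'/k$ finite, each point of $S(k')$ has a unique lift in $S(W(k'))$ which commutes with Frobenius, called a Teichm\"uller point. A section of a finite projective $\wh B_K$-module that vanishes at all Teichm\"uller points is zero \cite[Lemmas 3.8, 3.9]{AM}.

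\subsection{Results from relative $p$-adic Hodge theory}\label{input-sect}
We call a local system on $\wh S_K$, $S^\dag$ or $S_K$ \emph{semistable} if its restriction to $\wh S_K$ has a $\Z_p$-lattice and is semistable at every classical point. We use the period sheaves of \cite{Sc} and \cite{TT}, and $\cO\bB_\st=\cO\bB_\crys[\ell]$ with $\ell=\log[p^\flat]$ and $N=-d/d\ell$. The map to $\cO\bB_\dR$ sends $\ell$ to $\ell_0=\log([p^\flat]/p)\in tB_\dR^+$.

\smallskip

(A) (\cite[Theorem 3.9]{LZ}, \cite[\S7]{Sc}.) Let $\bL$ be a local system on a connected smooth rigid variety over $K$ which is de Rham at one classical point. Then there is a filtered vector bundle with connection $D_\dR(\bL)$, compatible with pull-back, and a filtered horizontal isomorphism
\begin{equation}\label{dR-iso}
\cO\bB_\dR\ot D_\dR(\bL)\cong\cO\bB_\dR\ot\bL.
\end{equation}
The sheaf $\bM_0=(\cO\bB_\dR^+\ot D_\dR(\bL))^{\nabla=0}$ is a $\bB_\dR^+$-lattice in $\bB_\dR\ot\bL$, and $\bM_0/t\bM_0=\wh\cO\ot D_\dR(\bL)$.

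\smallskip

(B) (\cite[Theorem 1.1 and \S4.1]{DLLZ}.) For a de Rham local system on $S_K$, the filtered connection $D_\dR(\bL)$ is the analytification of a functorial algebraic one $D_\dR^\alg(\bL)$ with regular singularities. One has
\[
\dim_KH^0_\dR(S_K,D^\alg_\dR(\bL))=\dim_{\Q_p}H^0(S_{\overline K},\bL).
\]
Analytification is fully faithful on regular connections with rational exponents. These include $D_\dR^\alg(\bL)$ and Gauss--Manin connections.

\smallskip

(C) (\cite[Theorems 1.1, 1.10 and \S4]{GY}.) For a local system on $\wh S_K$ with a lattice, put $\wh D(\bL)=H^0(\wh S_K,\cO\bB_\st\ot\bL)$. Then $\bL$ is semistable if and only if $\wh D(\bL)$ is finite projective and
\begin{equation}\label{st-iso}
\cO\bB_\st\ot\wh D(\bL)\lra\cO\bB_\st\ot\bL
\end{equation}
is an isomorphism. In that case $\wh D(\bL)$ is the module of sections of $D_\dR(\bL)$ and is an object of $\MF^\wedge(S)$. Its formation commutes with pull-back, and $x^*\wh D(\bL)=D_\st(\bL_{\bar x})$ at classical points. In particular $\wh D$ is an exact tensor functor.

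\subsection{Extensions on the tube}
The following is a standard consequence of the fundamental exact sequence (cf.\ \cite[\S6.2]{Br})
\begin{equation}\label{fund}
0\lra\Q_p\lra\bB_\crys\xrightarrow{(1-\varphi,\,1)}\bB_\crys\oplus\bB_\dR/\bB_\dR^+\lra0.
\end{equation}

\begin{lem}\label{conv-lem}
The functor $\wh D$ is fully faithful on semistable local systems on $\wh S_K$. Every extension of $\cO_S$ by $\wh D(\bL)$ in $\MF^\wedge(S)$ comes from a semistable extension of $\Q_p$ by $\bL$.
\end{lem}
\begin{proof}
For $M\in\MF^\wedge(S)$ put
\[
\bB_\crys(M)=(\cO\bB_\st\ot M)^{\nabla=0,N=0},\qquad\bB_\dR(M)=(\cO\bB_\dR\ot M)^{\nabla=0}.
\]
In local toric coordinates, the substitution $T_j\mapsto[T_j^\flat]$, $\ell\mapsto0$ identifies these with $\bB_\crys\ot M$ and $\bB_\dR\ot M$, the inverse being the Taylor series. The second identification is filtered. So the complex
\[
\bB_\crys(M)\lra\bB_\crys(M)\oplus\bB_\dR(M)/\Fil^0
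\]
is exact as a functor of $M$. For $M=\wh D(\bL)$ it is a resolution of $\bL$ by \eqref{st-iso} and \eqref{fund}, which proves the first assertion.

Let $M$ be an extension of $\cO_S$ by $\wh D(\bL)$, and let $\bE$ be the kernel of its complex. By the snake lemma $\bE$ is an extension of $\Q_p$ by $\bL$. It has a lattice since $\wh S_K$ is affinoid. By the five lemma $\cO\bB_\st\ot\bE\to\cO\bB_\st\ot M$ is an isomorphism, and it is a filtered isomorphism over $\cO\bB_\dR$. Taking global sections, we see that $\bE$ is semistable and $\wh D(\bE)=M$.
\end{proof}

\section{Overconvergence}\label{oc-sect}
In this section we prove Theorem \ref{oc-thm}. A semistable local system on $S^\dag$ is de Rham on small strict neighborhoods $V$ by (A), and we put
\[
D^\dag(\bL)=\varinjlim_V\varGamma(V,D_\dR(\bL)).
\]
This is a finite projective $B_K^\dag$-module with $\wh B_K\ot D^\dag(\bL)=\wh D(\bL)$.

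\begin{thm}\label{oc-thm2}
\begin{enumerate}
\item For a semistable local system $\bL$ on $S^\dag$, the operators $\Phi$ and $N$ of $\wh D(\bL)$ preserve $D^\dag(\bL)$ and make it an object of $\MF^\dag(S)$.
\item For such $\bL$ one has $H^0(S^\dag,\bL)=H^0(\wh S_K,\bL)$. Hence restriction to $\wh S_K$ is fully faithful on semistable local systems.
\item A semistable local system $\bL$ on $\wh S_K$ extends to $S^\dag$ if $\wh D(\bL)$ comes from $\MF^\dag(S)$.
\end{enumerate}
\end{thm}

\subsection{Reduction to tori}
In (1) it is enough to prove the stability, since $\sigma^*D^\dag(\bL)\to D^\dag(\bL)$ is then bijective by faithful flatness. If (1) holds for one $\sigma$, the connection is overconvergent, and so (1) holds for every $\sigma$.

The theorem is local for finite covers of $S_k$ by principal open sets $\{g_j\neq0\}$. For (1) this is the sheaf property of weak completions \cite{Me}. For the rest, let $V_\rho$ be the locus where fixed generators of $B$ have absolute value at most $\rho$. As $\rho\to1^+$, the sets $V_\rho\cap\{|g_j|\geq\rho^{-1}\}$ and their intersections are cofinal among the strict neighborhoods of the corresponding tubes, and their union is a strict neighborhood of $\wh S_K$. Therefore germs of sections and of local systems glue. In (3), the gluing data are supplied by (2).

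An affine $k$-scheme which is \'etale over $\mathbb A_k^d$ also admits a finite \'etale map to $\mathbb A^d_k$ \cite[Proposition 5.2]{Ac}, and $\mathbb A^d_k$ is covered by translates of $\mathbb G_m^d$. So we may assume that there is a map $f\colon S\to\mathbb G_m^d$ which is finite \'etale modulo $p$. It is then finite \'etale on weak completions (cf.\ \cite[\S6]{MW}), hence on cofinal systems of strict neighborhoods. We let $\sigma$ be the lift of $T_j\mapsto T_j^p$.

The local system $f_*\bL$ is semistable, because its fibers are sums of representations induced from unramified extensions. The map $\wh D(f_*\bL)\to f_*\wh D(\bL)$ obtained by adjunction is an isomorphism, as it is the obvious one on $D_\dR$. Thus (1) and (2) for $f_*\bL$ imply (1) and (2) for $\bL$. In (3), once $f_*\bL$ extends, so does $f^*f_*\bL$, and so does its direct summand $\bL$ by (2).

From now until the end of \S\ref{end-sect} we assume $B=W[T_1^{\pm1},\ldots,T_d^{\pm1}]$ and $\sigma(T_j)=T_j^p$.

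\subsection{Period rings of polyannuli}
For $0\leq\delta\in\Z[1/p]$ let $\bT_\delta$ be the polyannulus $p^{-\delta}\leq|T_j|\leq p^\delta$, so that $\bT_0=\wh S_K$. Writing $|m|=\sum|m_j|$, put
\[
A_\delta=\Big\{\sum_{m\in\Z[1/p]^d}a_mT^m\ \Big|\ a_m\in K,\ |a_m|p^{\delta|m|}\to0\Big\},\qquad A^\dag=\bigcup_{\delta>0}A_\delta,
\]
with the norm $\max|a_m|p^{\delta|m|}$ on $A_\delta$. For a $\Q_p$-Banach space $F$, denote by $|\cdot|_{(\delta)}$ the norm of $A_\delta\hot F$, the tensor product being over $\Q_p$. Looking at each coefficient, we get the three circles inequality
\begin{equation}\label{three}
|x|_{(\lambda\delta)}\leq|x|_{(0)}^{1-\lambda}\,|x|_{(\delta)}^{\lambda}\qquad(0\leq\lambda\leq1).
\end{equation}
The map $\sigma$ extends to an automorphism of $A_0$ which preserves $A^\dag$.

Let $Y_\delta\to\bT_\delta$ be the perfectoid cover obtained by adjoining $\mu_{p^\infty}$ and all $T_j^{1/p^n}$. Its ring is $A_\delta\hot\Q_p^{\mathrm{cyc}}$, where $\Q_p^{\mathrm{cyc}}$ is the completion of $\Q_p(\mu_{p^\infty})$, and $\Gamma=\Z_p^\times$ acts through the second factor. Let $Y_{\delta,C}$ be the analogous cover with ring $A_\delta\hot_KC$. Its group over $\bT_\delta$ is $G=\Z_p(1)^d\rtimes G_K$, where $G_K$ fixes all $T^m$.

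For an interval $I=[a,b]$ with $a,b\in p^\Z$, let $\bB_I$ be the period sheaf obtained by completing the bounded Witt vectors of the tilt for the norm
\[
|\cdot|_I=\max(|\cdot|_a,|\cdot|_b),\qquad\Big|\sum p^n[x_n]\Big|_s=\sup p^{-n}|x_n|^s .
\]
Frobenius is an isomorphism $\bB_I\to\bB_{I/p}$. There are natural maps $\bB_\crys\to\bB_I[1/t]$ if $a\geq1$, and $\bB_I\to\bB_\dR^+$ if $1\in I$. We use three results of Kedlaya and Liu (\cite[\S\S7.3, 8.5]{KL}; see also \cite[Lecture 22]{SW}) for an affinoid perfectoid $Y$.
\begin{itemize}
\item For a local system $\bL$, the module $(\bB_I\ot\bL)(Y)$ is finite projective over $\bB_I(Y)$, and its formation commutes with change of $Y$ and of $I$.
\item Local systems on $Y$ are equivalent to vector bundles on the relative Fargues--Fontaine curve which are semistable of slope $0$ at every point of $Y$. In particular $\bL$ is the kernel of $\varphi-1\colon\bB_{[1,p]}\ot\bL\to\bB_{[1,1]}\ot\bL$.
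\item For any vector bundle, the locus where it is semistable of slope $0$ is open in the Berkovich space of $Y$.
\end{itemize}
Put $\Lambda_I=\bB_I(\Q_p^{\mathrm{cyc}})$.

\begin{lem}\label{period-lem}
The rule $T^m\mapsto[T^\flat]^m$ gives an isomorphism $A_0\hot\Lambda_I\cong\bB_I(Y_0)$. Restriction to $Y_0$ is injective on $\bB_I(Y_\delta)$, and there are continuous inclusions
\[
A_{b\delta}\hot\Lambda_I\subset\bB_I(Y_\delta)\subset A_{a\delta}\hot\Lambda_I.
\]
The same holds for $Y_{\delta,C}$, with $\hot_K\bB_I(C)$ in place of $\hot\Lambda_I$.
\end{lem}
\begin{proof}
Let $\mathfrak o$ be the ring of integers of $(\Q_p^{\mathrm{cyc}})^\flat$. Choose $\varpi\in\mathfrak o$ with $|\varpi|=p^{-1}$, and a basis $(\kappa_j)$ of $k$ over $\mathbb F_p$. The power-bounded functions on the tilt of $Y_\delta$ form the $\varpi$-adically completed free $\mathfrak o$-module on the elements $\kappa_j\varpi^{\delta|m|}(T^\flat)^m$. By reduction modulo $p$, their Witt vectors form the $(p,[\varpi])$-adically completed free $W(\mathfrak o)$-module on the Teichm\"uller lifts of these elements. The ring $\bB_I(Y_\delta)$ is the completed base change of this module to $\Lambda_I$. So it consists of the sums $\sum c_{j,m}[\kappa_j][T^\flat]^m$ with $c_{j,m}\in\Lambda_I$ and $c_{j,m}[\varpi]^{-\delta|m|}\to0$. Now use
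\[
p^{a\delta|m|}|c|_I\leq\big|c\,[\varpi]^{-\delta|m|}\big|_I\leq p^{b\delta|m|}|c|_I .
\]
The proof over $C$ is the same, without the $\kappa_j$.
\end{proof}

The norms $|\cdot|_s$ are multiplicative on $\Lambda_I$ and $\bB_I(C)$. So multiplication by $t$ is bounded below, that is, it is a homeomorphism onto a closed subspace. Arguing with coefficients, the same is true on $A_\delta\hot\Lambda_I$, and
\begin{equation}\label{div}
(A_\delta\hot\Lambda_I)\cap t(A_0\hot\Lambda_I)=t(A_\delta\hot\Lambda_I).
\end{equation}
These facts hold over $C$ too, and they pass to finite projective modules.

\medskip

We now fix
\[
I=[1,p^3],\qquad J=[p,p^2],\qquad\Lambda=\Lambda_I.
\]
For large $n$ put
\[
z_n=[\epsilon^{1/p^n}]-1,\qquad e_n=p^{n-1}(p-1),\qquad\gamma_n=\exp(p^{n-4})\in\Gamma.
\]
With $\bar z_n=\epsilon^{1/p^n}-1$ we have $|z_n/[\bar z_n]-1|_I<1$. So $z_n$ is a unit in $\Lambda$, and $|z_n|_s=p^{-s/e_n}$ for $s\in I$. The closure $\Lambda_n$ of $\Q_p[z_n^{\pm1}]$ in $\Lambda$ is the ring of functions on a closed annulus, with $|\sum a_iz_n^i|_I=\max|a_i||z_n^i|_I$. It contains $t=p^n\log(1+z_n)$, and $\Lambda_n\subset\Lambda_{n+1}$.

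The Tate--Sen conditions (\cite[Proposition 1.1.12]{Be2}, applied to $\varphi^4(\Lambda)$) give constants $n_0$ and $c\geq1$ with the following property.
\begin{itemize}
\item[(TS)] For $n\geq n_0$ there are $\Lambda_n$-linear $\Gamma$-equivariant projectors $\tau_n\colon\Lambda\to\Lambda_n$ of norm at most $c$, with $\tau_n(x)\to x$ for all $x$. The map $\gamma_n-1$ is invertible on $\ker\tau_n$, with inverse of norm at most $c$.
\end{itemize}
These properties persist after a completed tensor product with a Banach space on which $\Gamma$ acts trivially.

\subsection{Periods on the unit torus}
Let $\bL$ be a semistable local system on $\bT_0$. Put $D=\wh D(\bL)$ and $D_\infty=A_0\ot_{\wh B_K}D$. Then $N$ extends linearly to $D_\infty$, and $\Phi$ extends to a $\sigma$-linear homeomorphism of $D_\infty$. Substituting $T_j\mapsto[T_j^\flat]$ and $\ell\mapsto0$ in \eqref{st-iso}, we obtain an isomorphism
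\[
\alpha\colon\bB_{I'}[1/t]\ot_{\wh B_K}D\overset{\cong}{\lra}\bB_{I'}[1/t]\ot\bL
\]
over $Y_{0,C}$ for every interval $I'\subset[1,\infty)$ as above. These commute with Frobenius. We also apply $\alpha$ to elements of $D_\infty$, using Lemma \ref{period-lem}.

For $g\in G$ write $g[p^\flat]=[\epsilon]^{c_0(g)}[p^\flat]$ and $g[T_j^\flat]=[\epsilon]^{c_j(g)}[T_j^\flat]$. Since $v\in D$ is $G$-invariant, $g\alpha(v)$ is obtained from $v$ by the substitution $T_j\mapsto g[T_j^\flat]$, $\ell\mapsto-c_0(g)t$. Taylor's formula gives
\begin{equation}\label{action}
g\alpha(v)=\alpha\Big(\exp(c_0(g)tN)\sum_{m\in\Z_{\geq0}^d}\prod_j([\epsilon]^{c_j(g)}-1)^{m_j}\,\frac{T^m\partial_T^m}{m!}v\Big).
\end{equation}
In particular $g\alpha(v)=\alpha(\exp(c_0(g)tN)v)$ for $g\in G_K$.

Over $\bB_\dR$ we have $\alpha=\alpha_\dR\circ\exp(\ell_0N)$, where $\alpha_\dR$ is obtained from \eqref{dR-iso} by $T_j\mapsto[T_j^\flat]$. As $\ell_0\in tB_\dR^+$, it follows that
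\begin{equation}\label{dR1}
\alpha(v)\in\bM_0\quad\text{and}\quad\alpha(v)\equiv v\bmod t\bM_0\qquad(v\in D_\infty),
\end{equation}
\begin{equation}\label{dR2}
\alpha^{-1}(\bB_\dR^+\ot\bL)=\exp(-\ell_0N)\sum_it^{-i}\bB_\dR^+\ot\Fil^iD.
\end{equation}

We modify $\alpha$ so that it descends to $Y_0$. The element $[p^\flat]/z_n^{e_n}$ of $\bB_I(C)$ is the product of the Teichm\"uller lift of an element of $\bar k^\times$ and an element at distance less than $1$ from $1$. Let $\beta_n$ be its logarithm, the first factor being sent to $0$. For $g\in G_K$ we have $g\beta_n-\beta_n=c_0(g)t-e_n\log(gz_n/z_n)$. Therefore $\alpha_n:=\alpha\circ\exp(-\beta_nN)$ satisfies
\begin{equation}\label{action2}
g\alpha_n(v)=\alpha_n\big(\exp(e_n\log(gz_n/z_n)N)v\big)\qquad(g\in G_K,\ v\in D_\infty).
\end{equation}
Taking invariants under $\Gal(\overline K/K(\mu_{p^\infty}))$, we get
\[
\alpha_n\colon(D_\infty\hot\Lambda)[1/t]\overset{\cong}{\lra}(\bB_I\ot\bL)(Y_0)[1/t].
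\]
Put
\[
Q=\alpha_{n_0}(D_\infty\hot\Lambda),\qquad Q_n=\alpha_{n_0}(D_\infty\hot\Lambda_n)=\alpha_n(D_\infty\hot\Lambda_n).
\]
The last equality holds because $\beta_n-\beta_{n_0}=\log(z_{n_0}^{e_{n_0}}/z_n^{e_n})$ lies in $\Lambda_n$. We transport $\tau_n$ to a projector $Q\to Q_n$ by $\alpha_{n_0}$. It commutes with $\Gamma$ by \eqref{action2}.

\subsection{Locally analytic vectors}\label{la-sect}
In this subsection and the next, we assume that $\bL$ is defined on $\bT_{\delta_0}$ for some $\delta_0>0$. For $0\leq\delta\leq\delta_0$ and $I'\in\{I,J\}$ put
\[
P_{\delta,I'}=(A_\delta\hot\Lambda_{I'})\ot_{\bB_I(Y_{\delta_0})}t^{-h_0}(\bB_I\ot\bL)(Y_{\delta_0}),
\]
and abbreviate $P=P_{\delta_0,I}$ and $P_0=P_{0,I}$. These are finite projective modules with continuous semilinear actions of $\Gamma$, and $P\subset P_0$. We choose the integers $h_0$ and $h$ so that
\[
t^hP_0\subset Q\subset P_0.
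\]
The maps $Q\to P_0$ and $t^h\colon P_0\to Q$ are continuous, and their composite is bounded below. Hence $Q$ is closed in $P_0$ and carries the induced topology.

Let $\Gamma_n$ be the closed subgroup generated by $\gamma_n$. A vector $v$ is $\Gamma_n$-analytic if $\gamma_n^sv=\sum_js^jv^{(j)}$ for $s\in\Z_p$, with $v^{(j)}\to0$. Such vectors form a Banach space for the norm $\max|v^{(j)}|$. A vector is locally analytic if it is $\Gamma_n$-analytic for some $n$.

\begin{lem}\label{la-lem}
{\rm(1)} The module $P$ is generated by finitely many locally analytic vectors.

{\rm(2)} Each locally analytic vector of $Q$ lies in $Q_n$ for all large $n$.
\end{lem}
\begin{proof}
(1) Choose generators $x=(x_1,\ldots,x_q)$ of $P$ and linear forms $x_i^*$ with $v=\sum x_i^*(v)x_i$ for all $v$. Then $\gamma_nx=xX_n$ with $X_n=1+(x_i^*(\gamma_nx_j-x_j))_{i,j}$, and $X_n\to1$. Sen's decompletion lemma \cite[Corollaire 3.2.4]{BC} says that, under (TS), any matrix $X$ closer to $1$ than a bound depending only on $c$ has the following property: there is an invertible matrix $Z$ such that $X'=Z^{-1}X\gamma_n(Z)$ has entries in $A_{\delta_0}\hot\Lambda_n$ and $|X'-1|<1$. Apply this to $X_n$ with $n$ large, and put $y=xZ$. Then $\gamma_ny=yX'$.

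Since $|\gamma_nz_n/z_n-1|_I<1$, the operator $\gamma_n-1$ has norm less than $1$ on $\Lambda_n$. So the operator $g=X'\circ\gamma_n$ on $(A_{\delta_0}\hot\Lambda_n)^q$ satisfies $\|g-1\|<1$. Hence $g^{p^j}\to1$ in operator norm, and $s\mapsto g^{p^js}$ is analytic for large $j$. The continuous map $a\mapsto ya$ intertwines $g$ with $\gamma_n$. Thus the $y_i$ are locally analytic. The same argument shows that, for each $n$, all elements of $\Lambda_n$ are analytic for one open subgroup of $\Gamma$.

(2) By \eqref{action2}, the action of $\gamma_n$ on $Q\cong D_\infty\hot\Lambda$ differs from $1\ot\gamma_n$ by an operator whose norm tends to $0$. By (TS), for large $n$ we thus have $|(\gamma_n-1)w|\geq c^{-1}|w|$ on the kernel of $\tau_n$ in $Q$. If $v$ is $\Gamma_m$-analytic, taking finite differences of its orbit map gives $|(\gamma_n-1)^jv|=O(p^{-(n-m)j})$ as $j\to\infty$. For $w=v-\tau_n(v)$ we obtain $c^{-j}|w|=O(p^{-(n-m)j})$. Hence $w=0$ once $p^{n-m}>c$.
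\end{proof}

\subsection{Overconvergence of periods}
The following is the key step.

\begin{prop}\label{key-prop}
There are $n\geq n_0$, $\delta>0$ and a dense $N$-stable $\Q_p$-subspace $E\subset D_\infty$ such that $\alpha_n(E)\subset P_{\delta,J}$ inside $P_{0,J}$.
\end{prop}
\begin{proof}
Let $y_1,\ldots,y_q$ be locally analytic generators of $P$. The $t^hy_j$ are locally analytic vectors of $Q$, so they lie in $Q_n$ for some $n$. Fix this $n$ and write $z=z_n$, $e=e_n$. Each $v\in Q_n$ has a unique expansion
\[
v=\sum_{i\in\Z}z^i\alpha_n(v_i),\qquad v_i\in D_\infty,
\]
and $\max|v_i||z^i|_I$ defines the topology of $Q_n$. Choose $m$ such that the $y_j$ and all elements of $\Lambda_n$ are $\Gamma_m$-analytic. Let $\cH$ be the space of $\Gamma_m$-analytic vectors of $P$ that lie in $Q_n$. As $Q_n$ is closed in $P_0$, this is a Banach space for the analytic norm. It is a module over $A_{\delta_0}[z^{\pm1}]$ and contains the $t^hy_j$. Let
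\[
E=\{v_0\mid v\in\cH\}.
\]

\emph{Step 1: $E$ is dense.} Let $w\in D_\infty$ and write $\alpha_n(w)=\sum a_jy_j$ with $a_j\in A_0\hot\Lambda$. Multiplying by $t^h$ and applying $\tau_n$, we get
\[
t^h\alpha_n(w)=\sum_j\tau_n(a_j)\,t^hy_j.
\]
Since $A_{\delta_0}[z^{\pm1}]$ is dense in $A_0\hot\Lambda_n$, the vector $z^{-h}t^h\alpha_n(w)$ lies in the closure of $\cH$ in $Q_n$. Its constant term is $p^{nh}w$, so $w$ lies in the closure of $E$.

\emph{Step 2: a bounded operator on $\cH$.} Let $\nabla_\Gamma$ be the derivative of the action of $\Gamma$, so that $\nabla_\Gamma z=p^{-n}(1+z)t$. Put
\[
\partial=\frac{p^nz}{(1+z)t}\nabla_\Gamma.
\]
By \eqref{action2} it preserves $Q_n$, where it is given by
\begin{equation}\label{partial}
\partial v=\sum_iz^i\alpha_n((i+eN)v_i).
\end{equation}
For $v\in\cH$, the vector $\nabla_\Gamma v$ is $\Gamma_m$-analytic, with norm bounded by a constant times that of $v$. It lies in $P\cap tQ_n$, which is contained in $tP$ by \eqref{div}. The subspace $tP$ is closed and $\Gamma$-stable, so it contains the Taylor coefficients of the orbit map of $\nabla_\Gamma v$. Division by $t$ is bounded on $tP$, and $\Gamma$ acts on $t$ by an analytic character. Hence $t^{-1}\nabla_\Gamma v$ is $\Gamma_m$-analytic with a bound of the same kind. Thus $\partial$ is a bounded operator on $\cH$. In particular $E$ is $N$-stable by \eqref{partial}.

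\emph{Step 3: approximate projectors.} Choose $\mu\geq1$ with $N^\mu=0$. For $l\geq1$ define
\[
b_l(x)=\binom{l+x}{l}\binom{l-x}{l}=\prod_{j=1}^l\Big(1-\frac{x^2}{j^2}\Big),\qquad\pi_l=\big(1-(1-b_l)^\mu\big)^\mu.
\]
Fix $v\in\cH$. The polynomial $\pi_l$ has degree $2l\mu^2$, and $(l!)^{2\mu^2}\pi_l\in\Z[x]$. By Step 2 there is therefore a constant $C_1\geq1$, independent of $v$, such that
\begin{equation}\label{est1}
\pi_l(\partial)v=O(C_1^l)\qquad\text{in }P_{\delta_0,J}.
\end{equation}

On the other hand, $\pi_l\equiv1$ modulo $x^\mu$, and $\pi_l\equiv0$ modulo $(x-i)^\mu$ for $0<|i|\leq l$. By \eqref{partial},
\[
\pi_l(\partial)v-\alpha_n(v_0)=\sum_{|i|>l}z^i\alpha_n(\pi_l(i+eN)v_i).
\]
For $a\in\Z$ we have
\[
\binom{a+x}{l}=\sum_{j=0}^l\binom a{l-j}\binom xj,\qquad\binom xj=\pm\frac xj\prod_{0<j'<j}\Big(1-\frac x{j'}\Big)\quad(j\geq1).
\]
So the coefficient of $x^s$ in $\binom{a+x}l$ has absolute value at most $l^s$. As $N^\mu=0$, the norm of $\pi_l(i+eN)$ on $D_\infty$ is bounded by a polynomial in $l$, uniformly in $i\in\Z$. Since $J$ lies in the interior of $I$, there is $\eta_0<1$ with $|z^i|_J\leq\eta_0^{|i|}|z^i|_I$ for all $i$. For a fixed $\eta\in(\eta_0,1)$ we conclude that
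\begin{equation}\label{est2}
\pi_l(\partial)v-\alpha_n(v_0)=O(\eta^l)\qquad\text{in }P_{0,J}.
\end{equation}

Realize $P$ as a direct summand of a free module, so that \eqref{three} holds for the modules $P_{\delta,J}$. Choose $\lambda\in\Z[1/p]$ with $0<\lambda<1$ and $\eta^{1-\lambda}C_1^\lambda<1$. By \eqref{est1}, \eqref{est2} and \eqref{three}, the differences $\pi_{l+1}(\partial)v-\pi_l(\partial)v$ tend to $0$ in $P_{\lambda\delta_0,J}$. Hence $\pi_l(\partial)v$ converges there, and its limit is $\alpha_n(v_0)$ by \eqref{est2}.
\end{proof}

\subsection{Proof of Theorem \ref{oc-thm2}}\label{end-sect}
(1) Let $M=\varGamma(\bT_{\delta_0},D_\dR(\bL))$ and $M_\infty^\dag=A^\dag\ot M\subset D_\infty$. Say that $v\in D_\infty$ \emph{overconverges on $I'$} if $\alpha(v)$ extends to a section of $\bB_{I'}[1/t]\ot\bL$ over $Y_{\delta,C}$ for some $\delta>0$. Such $v$ form an $A^\dag$-module by Lemma \ref{period-lem}.

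We claim that $v\in M_\infty^\dag$ if $v$ overconverges on $[1,1]$. The extension of $\alpha(v)$ defines a section of $t^{-j}\bM_0$ over $Y_{\delta,C}$ for some $j\geq0$. If $j>0$, its leading coefficient in $(A_\delta\hot_KC)\ot M$ vanishes on $Y_{0,C}$ by \eqref{dR1}, and so it is zero. We may thus take $j=0$. Then \eqref{dR1} shows that $v\in(A_\delta\hot_KC)\ot M$. The claim follows, since $M$ is projective and $A_0\cap(A_\delta\hot_KC)=A_\delta$.

Let $E$ be as in Proposition \ref{key-prop}. Since $\alpha(v)=\sum_j\beta_n^j\alpha_n(N^jv)/j!$ and $E$ is $N$-stable, the elements of $E$ overconverge on $J=[p,p^2]$. Put $E'=\Phi(E)$, which is again dense and $N$-stable. Applying Frobenius, we see that $E'$ overconverges on $[1,p]$ and that $\Phi(E')$ overconverges on $[1,1]$. By the claim,
\[
E'\subset M_\infty^\dag,\qquad\Phi(E')\subset M_\infty^\dag.
\]

Moreover $E'$ generates $M^\dag_\infty$ over $A^\dag$. Indeed, take generators $x_i$ of $M$ with linear forms $x_i^*$ such that $v=\sum x_i^*(v)x_i$, and take $x_i'\in E'$ close to $x_i$ in $D_\infty$. Then $x'=x(1+Z)$, where $Z=(x_i^*(x_j'-x_j))$ has entries in $A^\dag$ and $|Z|_{(0)}<1$. By \eqref{three}, $|Z|_{(\delta)}<1$ for small $\delta$, so $1+Z$ is invertible over $A^\dag$.

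It follows that $\Phi$ and $N$ preserve $M_\infty^\dag$. They also preserve $D$. Since $A^\dag\cap\wh B_K=B_K^\dag$, we have $M_\infty^\dag\cap D=D^\dag(\bL)$, and (1) is proved. We have also shown that every element of $D^\dag(\bL)$ overconverges on $[1,p]$.

\smallskip

(2) Restriction is injective because $\bT_\delta$ is connected. A section $s\in H^0(\bT_0,\bL)$ defines a horizontal $\Phi$-invariant element $v\in D$ with $\alpha(v)=s$. By (1) and \eqref{ff}, $v$ lies in $D^\dag(\bL)$. Hence $s$ extends to a section $\tilde s$ of $\bB_{[1,p]}[1/t]\ot\bL$ over some $Y_{\delta,C}$. After shrinking $\delta$, it has no pole by \eqref{div}. Restriction to $Y_{0,C}$ is injective, so $\tilde s$ is $G$-invariant and is killed by $\varphi-1$. Thus $\tilde s\in H^0(\bT_\delta,\bL)$.

\smallskip

(3) Suppose that $D$ is the completion of an object of $\MF^\dag(S)$. This object comes from a filtered connection $M$ on some $\bT_{\delta_1}$ with $\delta_1>0$, its $\Phi$ and $N$ being defined on a smaller polyannulus. For small $\delta$, Lemma \ref{period-lem} allows us to form the module $\bB_{[1,p]}(Y_{\delta,C})\ot M$. Gluing its two ends by $\Phi$, we obtain a vector bundle on the Fargues--Fontaine curve over $Y_{\delta,C}$.

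The connection is overconvergent and $|[\epsilon]-1|_{[1,p]}<1$. So the series in \eqref{action} converges in this module for $v\in M$ and small $\delta$, uniformly in $g$. It defines a continuous semilinear action of $G$ on the bundle, because the required identities can be checked over $Y_{0,C}$, where they follow from \eqref{action}. The right hand side of \eqref{dR2}, with $M$ in place of $D$, defines a $\bB_\dR^+$-lattice over $Y_{\delta,C}$. This lattice is $G$-stable. Indeed it is so over $Y_{0,C}$, and pole orders are unchanged by restriction to $Y_{0,C}$, as in the proof of (1).

Modify the bundle along $\ker\theta$ by this lattice. The result is a $G$-equivariant vector bundle, and $\alpha$ identifies its restriction to $Y_{0,C}$ with the bundle attached to $\bL$. The Berkovich space of $Y_{0,C}$ is the intersection of those of the $Y_{\delta,C}$, which are compact. By openness, the bundle is semistable of slope $0$ at all points of $Y_{\delta,C}$ for small $\delta$. It therefore corresponds to a local system on $Y_{\delta,C}$. The action of $G$ descends this to a local system on $\bT_\delta$ which extends $\bL$.\qed

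\subsection{Proof of Theorem \ref{oc-thm}}
We return to a general $S$. Part (1) follows from Theorem \ref{oc-thm2}. The functor $D^\dag$ is exact. It is fully faithful by Theorem \ref{oc-thm2} (2), Lemma \ref{conv-lem} and \eqref{ff}. Thus it induces an injective homomorphism as in (2).

Let $M$ be an extension of $\cO_S$ by $D^\dag(\bL)$ in $\MF^\dag(S)$. By Lemma \ref{conv-lem}, its completion is $\wh D(\bE)$ for a semistable extension $\bE$ on $\wh S_K$. By Theorem \ref{oc-thm2} (3) and (2), the local system $\bE$ and the exact sequence $0\to\bL\to\bE\to\Q_p\to0$ extend to $S^\dag$. Finally $D^\dag(\bE)\cong M$ as extensions by \eqref{ff}.\qed

\section{Regulator maps on algebraic $K$-theory}
In this section we construct the map $[-]_{U/S}$ and prove Theorem \ref{main-thm} (1) and (2).

\subsection{Algebraic local systems}
For a semistable local system $\bL$ on $S_K$ we have $B_K^\dag\ot D^\alg_\dR(\bL)=D^\dag(\bL)$. By Theorem \ref{oc-thm2} (1), the filtered connection $D_\dR^\alg(\bL)$ thus underlies an object $D(\bL)$ of $\MF(S)$.

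\begin{prop}\label{alg-prop}
The functor $D$ is an exact and fully faithful tensor functor. It commutes with pull-back, and $x^*D(\bL)=D_\st(\bL_{\bar x})$ at every classical point of $\wh S_K$. The last property determines $\Phi$ and $N$.
\end{prop}
\begin{proof}
Everything except fullness follows from \S\ref{input-sect} and the density of the Teichm\"uller points. For fullness it suffices to show that a morphism $\cO_S\to D(\bL)$, say $1\mapsto v$, comes from a section of $\bL$. By Galois descent we may make a finite unramified Galois extension of $K$ and treat each connected component separately. So we may assume that $S$ has a $W$-point $x$, and then $S_K$ is geometrically connected.

The representation $V_0=H^0(S_{\overline K},\bL)$ is contained in $\bL_{\bar x}$, hence semistable, and its pull-back to $S_K$ is a subsystem of $\bL$. The induced map $D_\dR(V_0)\to H^0_\dR(S_K,D_\dR^\alg(\bL))$ is injective, and it is bijective by (B). Thus $v\in D_\dR(V_0)$. Taking the fiber at $x$, we find
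\[
v\in\Fil^0D_\st(V_0)^{\varphi=1,N=0}=V_0^{G_K}=H^0(S_K,\bL).\qedhere
\]
\end{proof}

\subsection{Relative cohomologies}
Let $u\colon U\to S_K$ have a good compactification $X\to S_K$ with boundary $\bigcup_aZ_a$, each $Z_a$ being smooth over $S_K$. The sheaves $\bH^i=R^iu_*\Q_p$ are lisse and commute with base change. We recall the de Rham comparison in this situation.

\begin{lem}\label{dR-lem}
The local system $\bH^i$ is de Rham, and the period map is an isomorphism $D^\alg_\dR(\bH^i)\cong H^i_\dR(U/S_K)$ of filtered connections.
\end{lem}
\begin{proof}
The compactly supported relative cohomology of $U$, \'etale or de Rham, is the total cohomology of the diagram formed by $X$ and the intersections of the $Z_a$. For each member $f\colon X'\to S_K$ of this diagram, the comparison theorem \cite[Theorem 8.8]{Sc} is given by filtered horizontal quasi-isomorphisms
\[
Rf_*\Q_p\ot\cO\bB_\dR\lra Rf_*(\cO\bB_{\dR,X'}\ot\Omega^\bullet_{X'/S_K})\longleftarrow Rf_*\Omega^\bullet_{X'/S_K}\ot\cO\bB_\dR
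\]
on $S_K^{\mathrm{an}}$. They are functorial in $X'$, so they pass to the total complexes. The Hodge filtration on the total de Rham complex is strict by mixed Hodge theory. This gives the analytic comparison for compact supports, and Poincar\'e duality gives it for $\bH^i$. It is algebraic by (B).
\end{proof}

\begin{defn}
Under (St) we put $H^i(U/S)=D(\bH^i)\in\MF(S)$. We identify its underlying filtered connection with $H^i_\dR(U/S_K)$ by Lemma \ref{dR-lem}.
\end{defn}

If $U$ has a model with a good compactification over $S$, the fibers of $\bH^i$ on $\wh S_K$ are crystalline \cite{Fa1}, \cite{Fa2}. In that case (St) holds and $H^i(U/S)$ lies in $\FilFMIC(S)$.

\subsection{Extensions associated to elements of $K$-groups}
We normalize the regulators as Chern characters. The \'etale class of $\xi\in H^{i+1}_\mot(U,\Q(r))$ is a morphism $\Q_p\to Ru_*\Q_p(r)[i+1]$ on $S_K$. By definition $\xi$ lies in the subgroup with subscript $0$ if the induced map $\Q_p\to\bH^{i+1}(r)$ vanishes. This may be tested on one fiber. It is automatic if $\Fil^rH^{i+1}_\dR(U/S_K)=0$, by Lemma \ref{dR-lem}. It is also automatic if $u$ is projective and $i+1\neq2r$, by Hodge theory applied to a complex model of a fiber.

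For $\xi\in H^{i+1}_\mot(U,\Q(r))_0$, the mapping fiber of this morphism gives an extension of local systems
\[
0\lra\bH^i(r)\lra\bE_\xi\lra\Q_p\lra0
\]
on $S_K$. Its class is the \'etale Abel--Jacobi class of $\xi$ (cf.\ \cite[\S9]{J}). It is additive in $\xi$ and commutes with base change. In particular its fiber at a closed point $x$ is the \'etale regulator of $\xi|_{U_x}$.

\begin{proof}[Proof of Theorem \ref{main-thm} {\rm(1)} and {\rm(2)}]
Let $x$ be a classical point of $\wh S_K$ and put $V_x=H^i_\et(U_{\bar x},\Q_p(r))$. Nekov\'a\v r and Nizio\l\ \cite[Theorem B]{NN} show that the \'etale regulator of $\xi|_{U_x}$ is the image of its syntomic regulator under the injection
\[
H^1_\st(G_{K(x)},V_x)\lra H^1(G_{K(x)},V_x),
\]
where the source classifies potentially semistable extensions. So the fiber $\bE_{\xi,\bar x}$ is potentially semistable. The inertia group acts on its $D_{\mathrm{pst}}$ through a finite quotient, and the action is unipotent by (St). It is therefore trivial, and $\bE_{\xi,\bar x}$ is semistable. The same argument identifies $H^1_\st(G_{K(x)},V_x)$, via $D_\st$, with the group of extensions of the unit object by $D_\st(V_x)$ in filtered $(\varphi,N)$-modules.

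The local system $\bE_\xi$ has a lattice, since $S_K$ is normal. Thus it is semistable, and we define $[\xi]_{U/S}$ to be the class of
\[
0\lra H^i(U/S)(r)\lra D(\bE_\xi)\lra\cO_S\lra0.
\]
By Proposition \ref{alg-prop} this is additive in $\xi$ and commutes with base change. Its fiber at $x$ is $D_\st(\bE_{\xi,\bar x})$, which proves (1). Since $D$ is fully faithful, the sequence splits if and only if $\bE_\xi$ does, which proves (2).
\end{proof}

\subsection{Explicit form}
The next statement is what the deformation method requires. Let $\Phi_r$ be $p^{-r}$ times the Frobenius of $H^i(U/S)$, extended to differential forms by $\sigma$.

\begin{cor}\label{explicit-cor}
Assume {\rm(St)} and let $\xi\in H^{i+1}_\mot(U,\Q(r))_0$. There are an algebraic form $\omega\in\Omega^1_{B_K}\ot\Fil^{r-1}H^i_\dR(U/S_K)$ and overconvergent sections $\ve,\nu\in B_K^\dag\ot H^i_\dR(U/S_K)$ with
\[
\nabla\ve=(1-\Phi_r)\omega,\qquad\nabla\nu=N\omega,\qquad N\ve=(1-p\Phi_r)\nu,
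\]
which have the following property. At each Teichm\"uller point $x$, the syntomic regulator of $\xi|_{U_x}$ is the extension generated by a vector $e_x\in\Fil^0$ with $(1-\varphi)e_x=\ve(x)$ and $Ne_x=\nu(x)$.
\end{cor}
\begin{proof}
Lift $1\in B_K$ to $e\in\Fil^0D^\alg_\dR(\bE_\xi)$, and put $\omega=\nabla e$, $\ve=(1-\Phi)e$ and $\nu=Ne$. The equations express that $\Phi$ and $N$ are horizontal and that $N\Phi=p\Phi N$. The rest is Theorem \ref{main-thm} (1).
\end{proof}

\begin{rem}
Suppose that $N=0$ on $H^i(U/S)$. Then $\nu$ is horizontal, so it vanishes as soon as the regulator is crystalline at one point of each connected component of $\wh S_K$. This is the case, for instance, if $\xi$ comes from a smooth projective model over $S$ \cite{Ni}. In general $N$ cannot be omitted from Theorem \ref{main-thm} (2). For $U=S_K$, $(i,r)=(0,1)$ and $\xi=p\in\cO(U)^\times$, one has $\omega=\ve=0$ and $\nu=\pm1$.
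\end{rem}

\section{Comparison with the symbol maps on Milnor $K$-theory}
In this section we prove Theorem \ref{main-thm} (3). We first reduce it to the case where the base is a point. Below, $W'=W(k')$ for a finite extension $k'/k$, and $F$ is its Frobenius.

\begin{lem}\label{fiber-lem}
Let $H\in\FilFMIC(S)$ satisfy $\Fil^0H=0$. An extension $M$ of $\cO_S$ by $H$ in $\MF(S)$ splits if $x^*M$ splits for all $k'$ and all $x\in S(W')$.
\end{lem}
\begin{proof}
Let $e$ be the unique lift of $1$ in $\Fil^0M$. A splitting of $x^*M$ must be given by $e(x)$. Using the Teichm\"uller points, we get $\Phi e=e$ and $Ne=0$.

Let $x_0\in S(W')$ be a Teichm\"uller point. On its residue disc write $e=\sum f_jv_j$, where $(v_j)$ is a horizontal basis. For a $W'$-point $x$ of the disc put $x'=F^{-1}\circ x\circ\sigma$. The value of $\Phi e$ at $x$ is $\sum F(f_j(x'))\Phi(v_j)$, while the Frobenius of $x^*M$ sends $e(x)$ to $\sum F(f_j(x))\Phi(v_j)$. Both equal $e(x)$, so $f_j(x')=f_j(x)$. The iterates of $x\mapsto x'$ converge to $x_0$. Hence $f_j$ is constant on the $W'$-points of the disc, and so it is constant. Thus $\nabla e$ vanishes on the disc, and therefore on the connected scheme $S_K$.
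\end{proof}

We recall the crystalline comparison theorem with coefficients (\cite[\S V]{Fa1}, \cite{Fa2}; see also \cite{AI}). Let $X$ be smooth and projective over $W'$, and let $Z$ be a relative simple normal crossing divisor. Let $\bK$ be a local system on the generic fiber of $X\setminus Z$ which is associated with a filtered log $F$-isocrystal $\cM$ on $(X,Z)$. Then the geometric \'etale cohomology of $\bK$ is crystalline, and
\begin{equation}\label{Faltings}
D_\crys\big(H^n_\et((X\setminus Z)_{\overline K},\bK)\big)\cong H^n_\crys((X_{k'},Z_{k'}),\cM)
\end{equation}
as filtered $\varphi$-modules. The isomorphism is induced by morphisms of complexes that are functorial in the coefficients, and it is compatible with Poincar\'e duality. The period maps in Lemma \ref{dR-lem} are the pro-\'etale formulation of these maps, with coefficients extended to $B_\dR$ (cf.\ \cite{TT}, \cite{LLZ}). For unipotent $\cM$, the right hand side of \eqref{Faltings} is also the rigid cohomology of $\cM$ on $(X\setminus Z)_{k'}$ \cite{Sh}.

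\begin{proof}[Proof of Theorem \ref{main-thm} {\rm(3)}]
The object $H^n(\cU/S)$ of \cite{AM} and our $H^n(U/S)$ have the same filtered connection. Their Frobenius structures agree at the Teichm\"uller points, by \eqref{Faltings} with constant coefficients. Hence the two objects are equal.

Let $\xi=\{h_0,\ldots,h_n\}$ with $h_j\in\cO(\cU)^\times$. In \cite[\S2.6]{AM} the image of $\xi$ under \eqref{AM-map} is given by the $n$-th relative de Rham and rigid cohomology of the complex
\[
\cM^\bullet=[\Log(h_n)(n)\lra\cdots\lra\Log(h_1)(1)\lra\Log(h_0)]
\]
placed in degrees $0,\ldots,n$. Here $\Log(h)$ is the extension of $\cO$ by $\cO(1)$ generated by $e\in\Fil^0$ with $\nabla e=dh/h$ and $(1-\Phi)e=p^{-1}\log(h^p/h^\varphi)$, for a Frobenius lift $\varphi$. This construction commutes with pull-back to $W'$-points of $S$: the base change maps are compatible with all the structures, and they are bijective on de Rham cohomology. Since $\Fil^{n+1}H^n_\dR=0$, Lemma \ref{fiber-lem} applies to the difference of two classes. It is therefore enough to compare the fibers at each $x\in S(W')$, up to a sign that depends only on $n$.

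Let $(X,Z)$ be the good compactification of $\cU_x$. Locally on $X$, each $h_j$ is a unit times a Laurent monomial in the equations of $Z$. So $\Log(h_j)$ extends to a filtered log $F$-isocrystal on $(X,Z)$. The period $\log(h_j/[h_j^\flat])$ shows that it is associated with the Kummer extension $\bK(h_j)$ of $\Q_p$ by $\Q_p(1)$, for a suitable fixed sign convention. Form the complex $\bK^\bullet$ from the $\bK(h_j)$ in the same way as $\cM^\bullet$. It lies in a triangle
\[
\Q_p(n+1)\lra\bK^\bullet\lra\Q_p[-n]\overset{+1}{\lra}
\]
whose class is the Yoneda product of the Kummer classes. Up to a sign depending only on $n$, this is the \'etale class of $\xi|_{U_x}$. So $H^n_\et(U_{\bar x},\bK^\bullet)$ gives the extension $\pm\bE_{\xi,\bar x}$.

By functoriality and the five lemma, \eqref{Faltings} holds for the pair $(\bK^\bullet,\cM^\bullet)$ as an isomorphism of extensions of $\varphi$-modules. The lift of $1$ in $\Fil^0$ used in \cite{AM} is represented by a cocycle in $\Fil^0$ of the log de Rham complex (see the proof of \cite[Theorem 2.25]{AM}). It therefore corresponds to the unique lift of $1$ in $\Fil^0$ on the \'etale side. Hence the isomorphism respects the filtrations, and the two fibers agree up to the stated sign.
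\end{proof}

\begin{cor}
The target of the symbol map \eqref{AM-map} embeds into $H^1_\st(S^\dag,\bH^n(n+1))$. Its image consists of classes that are crystalline at every classical point of $\wh S_K$. Under this embedding, \eqref{AM-map} becomes the \'etale symbol map up to sign, for all $p$ and $n$.
\end{cor}
\begin{proof}
As $\Fil^{n+1}H^n_\dR=0$, a splitting in $\MF^\dag(S)$ of an extension in $\FilFMIC(S)$ is given by the unique lift of $1$ in $\Fil^0$, which is algebraic. So the target of \eqref{AM-map} injects into the extension group in $\MF^\dag(S)$. Now apply Theorem \ref{oc-thm} (2) and Theorem \ref{main-thm} (3). The classes obtained are crystalline because $N=0$.
\end{proof}

\begin{thebibliography}{DMY1}
\bibitem[Ac]{Ac} Achinger, P., \emph{Wild ramification and $K(\pi,1)$ spaces}. Invent. Math. \textbf{210} (2017), 453--499.

\bibitem[A-I]{AI} Andreatta, F. and Iovita, A., \emph{Semistable sheaves and comparison isomorphisms in the semistable case}. Rend. Semin. Mat. Univ. Padova \textbf{128} (2012), 131--285.

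\bibitem[A-M]{AM} Asakura, M. and Miyatani, K., \emph{Milnor $K$-theory, $F$-isocrystals and syntomic regulators}. arXiv:2007.14255.

\bibitem[Ban]{Ban} Bannai, K., \emph{Rigid syntomic cohomology and $p$-adic polylogarithms}. J. reine angew. Math. \textbf{529} (2000), 205--237.

\bibitem[Be1]{Be1} Berger, L., \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}. Invent. Math. \textbf{148} (2002), 219--284.

\bibitem[Be2]{Be2} Berger, L., \emph{Construction de $(\varphi,\Gamma)$-modules: repr\'esentations $p$-adiques et $B$-paires}. Algebra Number Theory \textbf{2} (2008), 91--120.

\bibitem[B-C]{BC} Berger, L. and Colmez, P., \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}. Ast\'erisque \textbf{319} (2008), 303--337.

\bibitem[Bes]{Bes} Besser, A., \emph{Syntomic regulators and $p$-adic integration I: rigid syntomic regulators}. Israel J. Math. \textbf{120} (2000), 291--334.

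\bibitem[Br]{Br} Brinon, O., \emph{Repr\'esentations $p$-adiques cristallines et de de Rham dans le cas relatif}. M\'em. Soc. Math. Fr. \textbf{112} (2008).

\bibitem[DLLZ]{DLLZ} Diao, H., Lan, K.-W., Liu, R. and Zhu, X., \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}. J. Amer. Math. Soc. \textbf{36} (2023), 483--562.

\bibitem[DMY1]{DMY1} Diao, H., Moon, Y. S. and Yao, Z., \emph{Relative $(\varphi,\Gamma)$-modules and $p$-adic differential equations}. arXiv:2609.08179.

\bibitem[DMY2]{DMY2} Diao, H., Moon, Y. S. and Yao, Z., \emph{A $p$-adic monodromy theorem for curves}. arXiv:2609.11106.

\bibitem[Du]{Du} Du, H., \emph{$p$-adic Hodge theory of de Rham local systems, II: semistable reduction theorem and monodromy}. arXiv:2612.02411.

\bibitem[E-V]{EV} Ertl, V. and Vezzani, A., \emph{Berthelot's conjecture via homotopy theory}. arXiv:2406.02182.

\bibitem[Fa1]{Fa1} Faltings, G., \emph{Crystalline cohomology and $p$-adic Galois-representations}. In: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 25--80.

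\bibitem[Fa2]{Fa2} Faltings, G., \emph{Almost \'etale extensions}. Ast\'erisque \textbf{279} (2002), 185--270.

\bibitem[G-Y]{GY} Guo, H. and Yang, Z., \emph{Pointwise criteria of $p$-adic local systems}. arXiv:2409.19742.

\bibitem[HKKP]{HKKP} Huryn, J., Kedlaya, K. S., Klevdal, C. and Patrikis, S., \emph{Compatibility of $F$-isocrystals on adjoint Shimura varieties}. arXiv:2505.04492.

\bibitem[J]{J} Jannsen, U., \emph{Mixed motives and algebraic $K$-theory}. Lecture Notes in Math. 1400, Springer, 1990.

\bibitem[Ke1]{Ke1} Kedlaya, K. S., \emph{Full faithfulness for overconvergent $F$-isocrystals}. In: Geometric aspects of Dwork theory, de Gruyter, 2004, 819--835.

\bibitem[Ke2]{Ke2} Kedlaya, K. S., \emph{Semistable reduction for overconvergent $F$-isocrystals I: unipotence and logarithmic extensions}. Compos. Math. \textbf{143} (2007), 1164--1212.

\bibitem[K-L]{KL} Kedlaya, K. S. and Liu, R., \emph{Relative $p$-adic Hodge theory: foundations}. Ast\'erisque \textbf{371} (2015).

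\bibitem[LLZ]{LLZ} Lan, K.-W., Liu, R. and Zhu, X., \emph{De Rham comparison and Poincar\'e duality for rigid varieties}. Peking Math. J. \textbf{6} (2023), 143--216.

\bibitem[LS]{LS} Le Stum, B., \emph{Rigid cohomology}. Cambridge Tracts in Math. 172, Cambridge Univ. Press, 2007.

\bibitem[L-Z]{LZ} Liu, R. and Zhu, X., \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}. Invent. Math. \textbf{207} (2017), 291--343.

\bibitem[Me]{Me} Meredith, D., \emph{Weak formal schemes}. Nagoya Math. J. \textbf{45} (1972), 1--38.

\bibitem[M-W]{MW} Monsky, P. and Washnitzer, G., \emph{Formal cohomology I}. Ann. of Math. \textbf{88} (1968), 181--217.

\bibitem[N-N]{NN} Nekov\'a\v r, J. and Nizio\l, W., \emph{Syntomic cohomology and $p$-adic regulators for varieties over $p$-adic fields}. Algebra Number Theory \textbf{10} (2016), 1695--1790.

\bibitem[Ni]{Ni} Nizio\l, W., \emph{On the image of $p$-adic regulators}. Invent. Math. \textbf{127} (1997), 375--400.

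\bibitem[Sc]{Sc} Scholze, P., \emph{$p$-adic Hodge theory for rigid-analytic varieties}. Forum Math. Pi \textbf{1} (2013), e1; corrigendum, ibid. \textbf{4} (2016), e6.

\bibitem[S-W]{SW} Scholze, P. and Weinstein, J., \emph{Berkeley lectures on $p$-adic geometry}. Ann. of Math. Stud. 207, Princeton Univ. Press, 2020.

\bibitem[Sh]{Sh} Shiho, A., \emph{Crystalline fundamental groups II: log convergent cohomology and rigid cohomology}. J. Math. Sci. Univ. Tokyo \textbf{9} (2002), 1--163.

\bibitem[T-T]{TT} Tan, F. and Tong, J., \emph{Crystalline comparison isomorphisms in $p$-adic Hodge theory: the absolutely unramified case}. Algebra Number Theory \textbf{13} (2019), 1509--1581.

\bibitem[Y]{Y} Yamada, K., \emph{Hyodo--Kato theory with syntomic coefficients}. arXiv:2005.05694.
\end{thebibliography}
\end{document}
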